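\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[On licci ideals and broken Gorenstein structures]{On licci ideals and broken Gorenstein structures}
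\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jelisiejew, Ramkumar, and Sammartano conjectured that every smoothable smooth point of the Hilbert scheme of $d$ points in three-space has a broken Gorenstein structure. We show that this is true for $d\le 7$ and false for every $d\ge 8$. We also prove their conjecture that broken Gorenstein algebras are defined by licci ideals.
\end{abstract}
\maketitle

\section{Introduction}

Linkage is one of the main sources of ideals with unobstructed deformations. Let $R=k[[x,y,z]]$, where $k$ is an algebraically closed field of any characteristic. Ideals $I$ and $I'$ of finite colength are {\it linked} when
\[
I'=\fa:I \qquad\text{and}\qquad I=\fa:I'
\]
for some complete intersection $\fa$ \cite{PS}, and $I$ is {\it licci} when finitely many links lead from $I$ to a complete intersection. By work of Buchweitz \cite{Buc81}, a licci ideal of colength $d$ is a smooth point of $\Hilb^d(\mathbb A^3)$ and lies on the smoothable component.

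It is hard to see from an algebra whether its defining ideal is licci, and Jelisiejew, Ramkumar, and Sammartano proposed an intrinsic description of the smooth points. Call a module of finite length {\it cocyclic} if its $k$-dual is cyclic. A finite $k$-algebra $A$ is {\it broken Gorenstein} \cite[Definition 1.4]{JRS} if it is Gorenstein or, recursively, if it has a proper nonzero ideal $K$ such that $A/K$ is Gorenstein, $K$ is cyclic or cocyclic, and $A/\ann K$ is broken Gorenstein. Their main conjecture \cite[Conjecture 1.8]{JRS} asserts that, for a smoothable point $A=k[x,y,z]/I$ of $\Hilb^d(\mathbb A^3)$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $A$ is broken Gorenstein;
\item[(b)] $A$ is a smooth point of the Hilbert scheme;
\item[(c)] $I$ is licci.
\end{enumerate}
If $A$ is not local, we read (c) at each point of the support. They prove that (a) implies (b), and they verify the conjecture for monomial ideals and, by means of Poonen's classification \cite{Poonen}, for $d\le 6$.

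In this paper we decide every implication that involves (a). For each $d\ge8$ the ideal
\[
(y^2,\ xz,\ x^3,\ yz^2,\ xy-z^{d-5})
\]
has colength $d$ and satisfies (b) and (c), but not (a) (Theorem~\ref{Tcounter}). The bound is sharp, since the whole conjecture holds for $d\le 7$ (Corollary~\ref{Cseven}). In the other direction, (a) implies (c) in every colength, with no smoothability hypothesis (Theorem~\ref{Tlicci}). In particular, broken Gorenstein quotients of $k[x,y,z]$ are always smoothable. We do not treat the implication from (b) to (c) for $d\ge 8$.

Our approach is taken from the paper of Huneke, Polini, and Ulrich \cite{HPU} on the number of generators of licci ideals. Building on \cite{HU07}, they argue by induction along double links that change one element of a regular sequence at a time. In small colength they link down and use the length of the twisted conormal module as an obstruction. We apply the first method to Pfaffians instead of monomials in Section~\ref{Sbroken}, and the second in Section~\ref{Ssmall}.

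\section{Licci ideals that are not broken Gorenstein}

We write $\lambda$ for length, $\mu$ for the minimal number of generators, and $X^\vee=\Hom_k(X,k)\cong\Ext^3_R(X,R)$ for the dual of a module of finite length.

\begin{setting}\label{S1}
Let $k$ be an algebraically closed field, $R=k[[x,y,z]]$, and $\m=(x,y,z)$. For an ideal $I$ of finite colength set $\omega_{R/I}=(R/I)^\vee$ and
\[
e(I)=\lambda(I\otimes_R\omega_{R/I})-3\lambda(R/I)=\lambda(\Hom_R(I,R/I))-3\lambda(R/I).
\]
A {\it link} of $I$ is an ideal $\fa:I$, where $\fa\subset I$ has finite colength and is generated by three elements. We allow the unit ideal throughout, and regard it as licci, Gorenstein, and of infinite height. Its links are itself and the complete intersections, so this does not change which proper ideals are licci.
\end{setting}

The module $\Hom_R(I,R/I)$ is the tangent space of the Hilbert scheme. The next result goes back to Buchweitz \cite{Buc81}; we include a short proof.

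\begin{proposition}\label{Pe}
If $I$ and $I'$ are linked, then $e(I)=e(I')$. In particular, $e(I)=0$ if $I$ is licci.
\end{proposition}

\begin{proof}
Let $\fa$ define the link and set $C=R/\fa$, so that $\omega_{R/I}\cong I'/\fa$. There is an exact sequence
\[
\Tor_1^R(I/\fa,I'/\fa)\xrightarrow{\ \delta\ }\fa\otimes I'/\fa\longrightarrow I\otimes I'/\fa\longrightarrow I/\fa\otimes I'/\fa\longrightarrow0 .
\]
As $\fa/\fa^2\cong C^3$, the second term has length $3\lambda(R/I)$ and embeds in $\fa\otimes C=\Tor_1^R(C,C)$. The composite of $\delta$ with this embedding is the map $\Tor_1^R(I/\fa,I'/\fa)\to\Tor_1^R(C,C)$ induced by the two inclusions. Hence $e(I)=\lambda(I/\fa\otimes I'/\fa)-\lambda(\im\delta)$ is symmetric in $I$ and $I'$.
\end{proof}

\begin{remark}\label{Rsmooth}
Smoothability also passes to links, as is well known. Given a smoothing of $R/I$, one lifts the generators of $\fa$ to the ideal of the family and perturbs them there generically. The resulting complete intersection has reduced general fiber, and the linked family is flat with special fiber $R/(\fa:I)$. Thus a licci ideal of colength $d$ lies on the smoothable component, which has dimension $3d$. By Proposition~\ref{Pe} it is a smooth point of the Hilbert scheme.
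\end{remark}

\begin{theorem}\label{Tcounter}
For every $n\ge3$ the ideal
\[
I=(y^2,\ xz,\ x^3,\ yz^2,\ xy-z^n)
\]
is licci of colength $n+5$, and $A=R/I$ is not broken Gorenstein. Hence \cite[Conjecture 1.8]{JRS} fails for every $d\ge8$.
\end{theorem}

\begin{proof}
Modulo the four monomial generators, the ideal $(xy-z^n)$ is spanned by $xy-z^n$, $x^2y$, and the multiples of $z^{n+1}$. So $A$ has the basis
\[
1,\ x,\ x^2,\ y,\ yz,\ z,\ z^2,\ \ldots,\ z^n ,
\]
and $x^2,\,yz,\,z^n$ lie in its socle.

Let $g=x^3+xy-z^n$ and $\fa=(y^2,xz,g)$. This is a complete intersection of colength $2(n+3)$, and $I=\fa+(x^3,yz^2)$. Multiplying $g$ by $x$ and by $z$ shows that $\fa$ contains $x^2(x^2+y)$ and $z^{n+1}$. It also contains $x^6$, because $x^6\equiv x^2y^2$ modulo $x^2(x^2+y)$. Therefore
\[
(x^2+y,\ xz,\ x^3,\ z^{n-1})\subset\fa:I .
\]
Both sides have colength $n+1$, so they are equal. This ideal is linked by $(x^2+y,x^3,z^{n-1})$ to the complete intersection $(x^2+y,x^2,z^{n-2})$. Thus $I$ is licci.

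The ring $A$ is not Gorenstein. Let $K$ be a proper ideal with $A/K$ Gorenstein. If $K$ were cocyclic, then $K$ and $A/K$ would have simple socles, and $A$ would have type at most two. It remains to show that $B=A/fA$ is not Gorenstein for any $f\in\m$. Write $\n$ for the maximal ideal of $B$. Recall that in an Artinian Gorenstein local ring any nonzero socle element generates the last nonzero power of the maximal ideal.

Case $f\in\m^2$. In $A$ we have $f=s+h$ with $s\in kx^2+kyz$ and $h\in z^2k[z]$, and $fA=kf+zh\,k[z]$. If $h\ne0$ in $A$, then $x^2$ and $yz$ remain linearly independent in $B$. If $h=0$, then $\lambda(fA)\le1$. Either way $B$ has type at least two.

In the remaining cases $f\notin\m^2$, so $\mu(\n)=2$.

Case where $z$ occurs in the linear part of $f$. Now $\n=(x,y)$, and $\n^3=0$ since $y^2=x^3=x^2y=0$. Hence $xy=z^n=0$, and the minimal generator $y$ of $\n$ lies in the socle.

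Case where the linear part is a multiple of $x$. After eliminating $x$, every generator of $I$ other than $y^2$ has order at least three. Hence $yz$ and $z^2$ are linearly independent in $\n^2/\n^3$, although $yz$ lies in the socle.

Case where the linear part is a multiple of $y-ax$ with $a\in k$. Modulo $(f,xz,x^3)$ we have $y=ax+bx^2+\gamma$, where $b\in k$ and $\gamma\in z^2k[[z]]$. Thus
\[
B=k[[x,z]]/(xz,\ x^3,\ a^2x^2+\gamma^2,\ z^2\gamma,\ ax^2-z^n).
\]
Since $\gamma^2$ is a multiple of $z^2\gamma$, the defining ideal is $(xz,x^i,z^j)$ with $i\in\{2,3\}$ and $j\ge3$. So $B$ has type two.

The last assertion of the theorem now follows from Remark~\ref{Rsmooth}.
\end{proof}

\section{Broken Gorenstein algebras}\label{Sbroken}

The goal of this section is the following theorem.

\begin{theorem}\label{Tlicci}
In Setting~\ref{S1}, let $I\subset J$ be ideals of finite colength such that $J$ is Gorenstein and $J/I$ is cyclic or cocyclic. If $I:J$ is licci, then so is $I$. Consequently, if $R/I$ is broken Gorenstein, then $I$ is licci.
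\end{theorem}

When $J/I$ is cyclic we will link $I$ to $I:J$. This case is close to the Pfaffian structure theorem \cite[Theorem 1.9]{JRS}. The cocyclic case needs a different argument.

\begin{example}
Let $R/I$ be Gorenstein with Hilbert function $(1,3,1)$, and let $J=\m$. Then $J/I$ is cocyclic and $I$ is licci. However, $I:J=\m^2$ has $e(\m^2)=6\cdot3-12=6$. So $I$ and $I:J$ lie in different linkage classes.
\end{example}

Our double links all come from the following standard fact; see \cite{Har07}.

\begin{lemma}\label{Ldouble}
Let $I$ and $I'$ have finite colength and contain an ideal $(a,b)$ of height at least two. If $I/(a,b)\cong I'/(a,b)$, then $I$ and $I'$ have a common link.
\end{lemma}

\begin{proof}
We may assume that $D=R/(a,b)\neq0$. The isomorphism is multiplication by a unit of the total ring of fractions of $D$. Choose $c\in I$ regular on $D$, and let $c'\in I'$ represent its image. Then $(a,b,c):I=(a,b,c'):I'$.
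\end{proof}

\begin{remark}\label{Ropen}
Suppose that the generators of an ideal $L_t\subset R$ depend polynomially on $t\in k^N$. Then the set of $t$ for which $L_t$ has finite colength is open, because it is the union over $j$ of the sets where $\lambda(R/(L_t+\m^{j+1}))\le j$. Having height at least two is an open condition as well, since it means that $L_t+(c)$ has finite colength for some $c\in\m$.
\end{remark}

\begin{setting}\label{S2}
Let $F$ be a free $R$-module of rank $2s+1$. We view $M\in\bigwedge^2F$ also as an alternating map $F^*\to F$. Its signed submaximal Pfaffians define
\[
p_M\colon F\longrightarrow{\textstyle\bigwedge^{2s+1}}F\cong R,\qquad p_M(v)=M^{(s)}\wedge v,
\]
where $M^{(s)}$ is the divided power. Call $M$ {\it admissible} if $J_M=p_M(F)$ has finite colength. By \cite[Theorem 2.1]{BE77}, in this case
\[
0\longrightarrow R\xrightarrow{\ p_M^*\ }F^*\xrightarrow{\ M\ }F\xrightarrow{\ p_M\ }J_M\longrightarrow0
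\]
is exact and $J_M$ is Gorenstein. Every Gorenstein ideal of finite colength has this form.

For a module $X$ of finite length, call $I$ an {\it $X$-kernel} if $J/I\cong X$ for some Gorenstein ideal $J\supset I$ of finite colength. By the above, the $X$-kernels are the ideals
\[
I_M=p_M(Z),
\]
where $Z$ is the kernel of a surjection $\pi\colon F\to X$, and $M$ is admissible with $M(F^*)\subset Z$. The ideal $I_M$ does not change if we add to $F$ two basis elements $v,v'$ killed by $\pi$ and add $v\wedge v'$ to $M$. We call this {\it adding a hyperbolic plane}.
\end{setting}

\begin{proposition}\label{Pmove}
In Setting~\ref{S2}, let $M$ and $M'$ be admissible with images in $Z$. If $M'-M$ is a sum of elements $u\wedge v$ with $u,v\in Z$, then $I_M$ and $I_{M'}$ are in the same linkage class.
\end{proposition}

\begin{proof}
First suppose that $M'=M+u\wedge v$, and that $a=p_M(u)$ and $b=p_M(v)$ generate an ideal of height at least two. Since $M'^{(s)}-M^{(s)}$ is a multiple of $u\wedge v$, we also have $a=p_{M'}(u)$ and $b=p_{M'}(v)$. Hence
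\begin{align*}
I_M/(a,b)&\cong Z/(M(F^*)+Ru+Rv)\\
&=Z/(M'(F^*)+Ru+Rv)\cong I_{M'}/(a,b),
\end{align*}
and Lemma~\ref{Ldouble} applies.

In general, choose a $k$-subspace $V\subset Z$ of finite dimension $N$ that generates $Z$ and is so large that $M'-M$ lies in the image $\Lambda$ of $\bigwedge_k^2V$ in $\bigwedge^2F$. The map
\[
\sigma\colon(V\times V)^N\longrightarrow\Lambda,\qquad (u_i,v_i)_i\longmapsto\sum_iu_i\wedge v_i,
\]
is surjective. Set $M_j=M+\sum_{i\le j}u_i\wedge v_i$. For each $j\ge1$ consider two conditions: that $M_j$ be admissible, and that $(p_{M_{j-1}}(u_j),p_{M_{j-1}}(v_j))$ have height at least two. Both are open by Remark~\ref{Ropen}. The first holds at the origin. The second holds if the earlier pairs vanish and $u_j,v_j$ are general, because $p_M(V)$ generates an ideal of finite colength.

So all these conditions hold on a dense open set, whose image under $\sigma$ contains a dense open subset of $\Lambda$. By the first paragraph, a general $M''\in M+\Lambda$ is admissible and $I_{M''}$ is in the linkage class of $I_M$. The same is true with $M'$ in place of $M$, and $M'+\Lambda=M+\Lambda$.
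\end{proof}

\begin{corollary}\label{Ccyclic}
Every $R/\fb$-kernel is in the linkage class of $\fb$.
\end{corollary}

\begin{proof}
Choose a basis $v_0,\ldots,v_{2s}$ of $F$ such that $Z=\fb v_0\oplus Rv_1\oplus\cdots\oplus Rv_{2s}$. As $M(F^*)\subset Z$, the coefficient of each $v_0\wedge v_i$ in $M$ lies in $\fb$. So Proposition~\ref{Pmove} applies to $M$ and $H=v_1\wedge v_2+\cdots+v_{2s-1}\wedge v_{2s}$, and $I_H=\fb$.
\end{proof}

For $\fb=R$ this is Watanabe's theorem that Gorenstein ideals of height three are licci \cite{Wat73}.

We turn to the cocyclic case. Suppose that $\omega_{R/I}=Rw_1+Rw_2$, and set $J=\ann w_1$. Then $Rw_1=\omega_{R/J}$, so $J$ is Gorenstein and $J/I$ is dual to $\omega_{R/I}/Rw_1$. Thus
\begin{equation}\label{Etwo}
I\ \text{ is an $\omega_{R/\fb}$-kernel for }\ \fb=Rw_1:w_2 .
\end{equation}
Exchanging $w_1$ and $w_2$ gives a second such ideal $\fb$, and we will use this exchange to simplify $\fb$.

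Call ideals $\fb_1,\fb_2$ of finite colength {\it adjacent} if there is a module $\cM=Rm_1+Rm_2$, either zero or Cohen--Macaulay of dimension one, with
\[
\fb_1=Rm_2:m_1\qquad\text{and}\qquad\fb_2=Rm_1:m_2 .
\]
This is a special kind of elementary biliaison in the sense of \cite{Har07}. That it should commute with linkage is suggested by the Weyl group description of licci ideals in \cite{GNW}, which our proofs do not use.

Set $\fc=\ann\cM$. The submodule $(\ann m_2)\cM$ is killed by $\fb_1$, hence is zero. So $\ann m_2=\fc$, and likewise $\ann m_1=\fc$. In particular there is an exact sequence
\begin{equation}\label{EM}
0\longrightarrow R/\fc\xrightarrow{\ m_2\ }\cM\longrightarrow R/\fb_1\longrightarrow0 .
\end{equation}
The functor $(-)^\dagger=\Ext^2_R(-,R)$ is an exact duality on Cohen--Macaulay modules of dimension one. Dualizing \eqref{EM} gives
\begin{equation}\label{EMdual}
0\longrightarrow\cM^\dagger\longrightarrow(R/\fc)^\dagger\longrightarrow\omega_{R/\fb_1}\longrightarrow0 .
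\end{equation}

\begin{proposition}\label{Pcommute}
If $\fb_1$ and $\fb_2$ are adjacent, then every link of $\fb_1$ is adjacent to a link of $\fb_2$.
\end{proposition}

\begin{proof}
Let $\fa_1=(\alpha_1,\alpha_2,\alpha_3)\subset\fb_1$ have finite colength. We may assume that $(\alpha_1,\alpha_2)$ has height at least two. Choose $\beta_j$ with $\alpha_jm_1+\beta_jm_2=0$. These elements lie in $\fb_2$ and may be changed by elements of $\fc$. Set
\[
\varphi=\begin{pmatrix}\alpha_1&\alpha_2&\alpha_3\\ \beta_1&\beta_2&\beta_3\end{pmatrix},\qquad \fa_2=(\beta_1,\beta_2,\beta_3),\qquad\fd=I_2(\varphi)\subset\fc .
\]

We claim that the $\beta_j$ can be chosen so that $\fa_2$ has finite colength and $\fd$ has height at least two. By Remark~\ref{Ropen} it suffices to achieve the two properties separately.

At a prime $P\ne\m$ containing $\fc$, each $m_i$ generates $\cM_P\neq0$ and some $\alpha_j$ is a unit. Hence $\beta_j$ is a unit too. Now choose the $\beta_j$ in turn outside the minimal primes of $(\beta_1,\ldots,\beta_{j-1})$ that do not contain $\fc$. Then $\fa_2$ has finite colength.

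For the second property, first arrange that $\alpha_1\beta_2-\alpha_2\beta_1\ne0$. None of the finitely many primes $P$ of height one containing this minor contains $\fc$ or $(\alpha_1,\alpha_2)$. So for each such $P$ the choices of $\beta_3$ with $\fd\subset P$ lie in a proper affine $k$-subspace of $\beta_3+\fc$. We can avoid all these subspaces, and the claim follows.

Let $\cN=Rn_1+Rn_2$ be the cokernel of $\varphi$. By the Hilbert--Burch theorem $\cN\cong(R/\fd)^\dagger$. Thus $\ann\cN=\fd$, and $\cN^\dagger\cong R/\fd$ has a single generator $\iota$. The map $n_i\mapsto m_i$ gives a commutative diagram with exact rows
\[
\begin{CD}
0@>>>R/\fd@>{n_2}>>\cN@>>>R/\fa_1@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>R/\fc@>{m_2}>>\cM@>>>R/\fb_1@>>>0.
\end{CD}
\]
The elements $n_1^\dagger(\iota)$ and $n_2^\dagger(\iota)$ generate $(R/\fd)^\dagger$, since they correspond to $n_1,n_2$ under the isomorphisms
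\[
\cN=\Hom(R/\fd,\cN)\cong\Hom(\cN^\dagger,(R/\fd)^\dagger)\cong(R/\fd)^\dagger .
\]
Let $m_1',m_2'$ be their images in $\cM'=(R/\fd)^\dagger/(R/\fc)^\dagger\cong(\fc/\fd)^\dagger$. This module is zero or Cohen--Macaulay of dimension one. Dualizing the diagram as in \eqref{EMdual} yields
\[
\cM'/Rm_2'\cong\omega_{R/\fa_1}/\omega_{R/\fb_1}\cong(\fb_1/\fa_1)^\vee .
\]
Taking annihilators, we obtain $Rm_2':m_1'=\fa_1:\fb_1$. By symmetry $Rm_1':m_2'=\fa_2:\fb_2$.
\end{proof}

\begin{corollary}\label{Cchain}
Every licci ideal of finite colength is joined to the unit ideal by a chain of adjacent ideals.
\end{corollary}

\begin{proof}
It suffices to show that this property passes from an ideal to its links. Applying Proposition~\ref{Pcommute} along a chain from $\fb$ to $R$, we join any link of $\fb$ to a link of $R$. The latter is $R$ or a complete intersection $(a,b,c)$. Finally, $(a,b,c)$ is adjacent to $R$: take $\cM=R/(a,b)$, $m_1=1$, and $m_2=c$.
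\end{proof}

\begin{proposition}\label{Ptransport}
If $\fb_1$ and $\fb_2$ are adjacent, then every $\omega_{R/\fb_1}$-kernel is in the linkage class of an $\omega_{R/\fb_2}$-kernel.
\end{proposition}

\begin{proof}
We may assume that $\cM\neq0$. Set $X=\omega_{R/\fb_1}$ and $Y=(R/\fc)^\dagger$, and write the given ideal as $I_M$, with $\pi\colon F\to X$ as in Setting~\ref{S2}. Lift $\pi$ through the surjection $Y\to X$ of \eqref{EMdual}. After adding hyperbolic planes whose basis elements map to generators of $\cM^\dagger$, we may assume that $F\to Y$ is surjective. By the Hilbert--Burch theorem there is then a resolution
\[
0\longrightarrow R\xrightarrow{\ \Delta\ }G\xrightarrow{\ \phi\ }F\longrightarrow Y\longrightarrow0 .
\]
Here $G$ has even rank $\operatorname{rank}F+1$, and the entries of $\Delta$ are the signed maximal minors of $\phi$, which generate $\fc$. We also fix a free resolution, not necessarily minimal,
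\[
0\longrightarrow R\xrightarrow{\ f\ }L_2\xrightarrow{\ \partial_2\ }L_1\xrightarrow{\ \partial_1\ }F\xrightarrow{\ \pi\ }X\longrightarrow0 .
\]

We will use the following observation twice. Let $U$ have a free resolution $0\to R\xrightarrow{q}P_1\to P_0$, and let $\rho\colon U\to X$ be surjective. Lift $\rho$ to a map of resolutions, with last component $h\colon R\to L_2$. The last differential of the mapping cone is
\[
\begin{pmatrix}f&h\\0&-q\end{pmatrix}\colon R^2\longrightarrow L_2\oplus P_1 ,
\]
and its transpose presents $\Ext^2_R(\ker\rho,R)$. So this module has generators $w_1,w_2$ such that $Rw_2$ is the image of $\Ext^2_R(U,R)$ and
\begin{equation}\label{Erow}
Rw_1:w_2=I_1(h)+I_1(q).
\end{equation}
Replacing $h$ by $h+cf$, for $c\in R$, replaces $w_1$ by $w_1-cw_2$.

First take $U=Y$. Choose $\theta\colon G\to L_1$ and $h_0\colon R\to L_2$ with $\partial_1\theta=\phi$ and $\partial_2h_0=\theta\Delta$. By \eqref{EMdual} and duality, $w_1$ and $w_2$ generate $\cM$, and $Rw_2=Rm_2$. Both $m_1$ and $w_1$ generate $\cM/Rm_2$, so we can write $m_1=aw_1+bw_2$ with $a$ a unit. After changing $h_0$ we may therefore assume that $Rw_1=Rm_1$. Then \eqref{Erow} reads
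\begin{equation}\label{Eb2}
\fb_2=I_1(h_0)+I_1(\Delta).
\end{equation}

Next set $\widetilde F=F\oplus G^*$, and map it to $X$ by $(\pi,0)$, with kernel $\widetilde Z=Z\oplus G^*$. Consider the alternating map
\[
M_0=\begin{pmatrix}M&\phi\\-\phi^*&0\end{pmatrix}\colon F^*\oplus G\longrightarrow F\oplus G^* .
\]
Because of the zero block, its submaximal Pfaffians indexed by $F$ vanish, and those indexed by $G^*$ are the signed maximal minors of $\phi$. Thus $p_{M_0}=(0,\Delta^*)$ for a suitable orientation of $\widetilde F$.

For every $N$ there is an admissible $E\in\m^N\bigwedge^2\widetilde F$. Indeed, \cite[Section 6]{BE77} gives admissible matrices of every odd size whose nonzero entries are $\pm x,\pm y,\pm z$, and we may replace the variables by their $N$th powers. By Remark~\ref{Ropen}, $E+tM_0$ is admissible for some $t\in k\setminus\{0\}$. Hence
\[
\widetilde M=M_0+t^{-1}E
\]
is admissible and congruent to $M_0$ modulo $\m^N$.

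Let $H\in\bigwedge^2G^*$ be a sum of hyperbolic planes spanning $G^*$. The module $\widetilde Z$ contains $\phi(G)$, $G^*$, and $\m^j\widetilde F$ for some $j$. So for $N\ge2j$ the difference $\widetilde M-(M+H)$ is a sum of elements $u\wedge v$ with $u,v\in\widetilde Z$. By Proposition~\ref{Pmove}, the ideal $\widetilde I=I_{\widetilde M}$ is in the linkage class of $I_{M+H}=I_M$.

Finally, apply the observation to $U=J_{\widetilde M}$, for which $\ker\rho=\widetilde I$ and $q=p_{\widetilde M}^*$. In degree zero we lift $\rho$ by the projection $\widetilde F\to F$. Choose $\nu\colon F^*\to L_1$ with $\partial_1\nu=M$. By the Artin--Rees lemma there is an integer $c$, independent of $N$, such that for all $j\ge c$ and $i=1,2$ every element of $\im\partial_i$ with entries in $\m^j$ has a preimage with entries in $\m^{j-c}$. So in degree one we can choose a lift $\widetilde\theta$ congruent to $(\nu,\theta)$ modulo $\m^{N-c}$.

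Since $q\equiv(0,\Delta)$ modulo $\m^N$, the boundaries $\widetilde\theta q$ and $\theta\Delta$ are congruent modulo $\m^{N-c}$. Hence we can choose $h\equiv h_0$ modulo $\m^{N-2c}$. Take $N$ so large that $\m^{N-2c}\subset\m\fb_2$. Then \eqref{Eb2} and Nakayama's lemma give $I_1(h)+I_1(q)=\fb_2$. By \eqref{Erow}, the module $\Ext^2_R(\widetilde I,R)\cong\omega_{R/\widetilde I}$ has generators $w_1,w_2$ with $Rw_1:w_2=\fb_2$. Now \eqref{Etwo} shows that $\widetilde I$ is an $\omega_{R/\fb_2}$-kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlicci}]
Set $\fb=I:J$. If $J/I$ is cyclic, then $I$ is an $R/\fb$-kernel and Corollary~\ref{Ccyclic} applies. If $J/I$ is cocyclic, then $I$ is an $\omega_{R/\fb}$-kernel. Join $\fb$ to the unit ideal by Corollary~\ref{Cchain}, and apply Proposition~\ref{Ptransport} along the chain. This puts $I$ in the linkage class of a $0$-kernel, which is licci by Corollary~\ref{Ccyclic}. The last assertion follows by induction on the colength, because $\lambda(R/\fb)=\lambda(J/I)$.
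\end{proof}

\section{Ideals of small colength}\label{Ssmall}

We now show that no counterexample is shorter than the first one in Theorem~\ref{Tcounter}.

\begin{theorem}\label{Tseven}
In Setting~\ref{S1}, let $I$ be an $\m$-primary ideal with $\lambda(R/I)\le7$ and $e(I)\le0$. Then $R/I$ is broken Gorenstein.
\end{theorem}

The following estimate takes the place of the classification in \cite{Poonen}.

\begin{lemma}\label{Lsocle}
Let $I\subset\m^2$ be $\m$-primary. If $A=R/I$ has type $r\ge3$ and its socle is not contained in $\m^2A$, then $e(I)>0$.
\end{lemma}

\begin{proof}
After a change of variables, $x\m\subset I$. Set $P=k[[y,z]]$, $\fb=I\cap P$, $B=P/\fb$, and $b=\lambda(B)=\lambda(A)-1$, and let $\n$ be the maximal ideal of $B$. Then $I=\fb\oplus x\m$, so as $P$-modules
\[
\m A\cong k\oplus\n\qquad\text{and}\qquad I/xI\cong\fb\oplus\m A\cong\fb\oplus k\oplus\n .
\]
As $x$ kills $\m A$, the module $\Hom_R(I,A)$ contains $\Hom_P(\fb\oplus k\oplus\n,\,k\oplus\n)$.

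The ring $B$ has type $r-1$, so $\mu(\fb)=r$ by the Hilbert--Burch theorem. The homomorphisms to $k$ therefore contribute length $r+3$. Next, $\Hom(k,\n)$ has length $r-1$, and $\Hom(\n,\n)\supset B/(0:\n)$ has length at least $b-(r-1)$.

Finally, $\Hom_P(\fb,B)$ has length $2b$ by \cite{Fog68}. If its image in $\Hom_P(\fb,k)$ has dimension $s$, then $\fb$ maps onto $B^s$. So $B^s$ embeds in $\Hom_P(\fb,B)$, and $s\le2$. Thus $\Hom_P(\fb,\n)$ has length at least $2b-2$. Altogether $\lambda(\Hom_R(I,A))\ge3b+r+1$, that is, $e(I)\ge r-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tseven}]
We use induction on the length of $A=R/I$, and may assume that $A$ has type $r\ge2$. It suffices to find $f\in\m$ with $A/fA$ Gorenstein. Indeed, $I:f$ is then in the linkage class of $I$ by Corollary~\ref{Ccyclic}. So $e(I:f)\le0$ by Proposition~\ref{Pe}, and the induction hypothesis applies to $I:f$.

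If $I\not\subset\m^2$, then $\m A$ has two generators, and either one serves as $f$. So assume that $I\subset\m^2$.

Case $r=2$. Write $\omega_A=Rw_1+Rw_2$ with $\lambda(Rw_1)\ge\lambda(Rw_2)$. Then $\fb=Rw_1:w_2$ has colength $\lambda(A)-\lambda(Rw_1)\le3$. Hence $R/\fb$ is Gorenstein or isomorphic to $k[y,z]/(y,z)^2$, and the latter is broken Gorenstein by means of $K=(y)$. Now \eqref{Etwo} shows that $A$ is broken Gorenstein.

Case $r\ge3$. By Lemma~\ref{Lsocle} the socle lies in $\m^2A$, which has length at most three. So the socle equals $\m^2A$, and $I=(Q)+\m^3$ for a three-dimensional space $Q$ of quadrics. The quadrics have no common linear factor, as such a factor would lie in the socle. If $s$ is the dimension of their space of linear relations, then $\mu(I)=3+(10-9+s)=4+s$.

As in the proof of \cite[Theorem 3.1]{HPU}, we link $I$ by a complete intersection $\fa$ of degrees $2,2,3$. The link $I'$ has colength $5$ and type $\mu(I/\fa)\ge1+s$. Suppose that this type is at least three. An algebra of embedding dimension at most two and type at least three has length at least six, by the Hilbert--Burch theorem. So $I'\subset\m^2$ and $\lambda(\m^2/I')=1$. Lemma~\ref{Lsocle} then gives $e(I)=e(I')>0$, a contradiction. Therefore
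\begin{equation}\label{Es}
s\le1 .
\end{equation}

The ring $A$ is graded, and we regard $W=A_2^\vee$ as a three-dimensional space of symmetric bilinear forms on $A_1$. For $0\ne\ell\in A_1$ let $W_\ell$ consist of the forms with $\ell$ in their radical. If $W_\ell$ is spanned by a form of rank two, then $A/\ell A$ is Gorenstein and we are done. Suppose that this never happens.

The dimension of $W_\ell$ is that of the space of quadrics in $Q$ divisible by $\ell$, so it is at most two. If it equals two, then $Q$ contains independent quadrics $\ell a$ and $\ell b$. These satisfy a linear relation, which determines $\ell$ up to a scalar. By \eqref{Es} there is at most one such $\ell$, and every form of rank two in $W$ lies in the corresponding $W_\ell$. The forms of rank one in $\mathbb P(W)$ correspond to the common zeros of $Q$ in $\mathbb P^2$, which are finite in number. The zero set of the determinant in $\mathbb P(W)$ is nonempty and has no isolated points. Hence such an $\ell$ exists, and the zero set is the line $\mathbb P(W_\ell)$.

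We may assume that $\ell=x$. Fix $\theta\in W\setminus W_x$. By what we just proved,
\[
\det(\eta+t\theta)=t^3\det\theta\qquad\text{for all }\eta\in W_x,\ t\in k .
\]
The coefficient of $t$ on the left is $\theta(x,x)$ times the determinant of $\eta$ on $ky+kz$. A two-dimensional space of symmetric $2\times2$ matrices contains an invertible one, so $\theta(x,x)=0$. After a change of $y$ and $z$ we have $\theta(x,y)=0$ and $\theta(x,z)=1$. The coefficient of $t^2$ is now $-\eta(y,y)$, which must vanish for all $\eta\in W_x$. Setting $c=\theta(y,y)$, we conclude that $Q$ is spanned by $x^2$, $xy$, and $y^2-cxz$. These quadrics have the independent relations
\[
y\cdot x^2-x\cdot xy=0,\qquad cz\cdot x^2-y\cdot xy+x\cdot(y^2-cxz)=0,
\]
contrary to \eqref{Es}.
\end{proof}

\begin{remark}\label{Rlocal}
A product $A=\prod A_i$ of local algebras is broken Gorenstein if and only if every $A_i$ is. Both directions follow by induction on the length. For the first, localize the ideal $K$. For the second, let $K_i\subset A_i$ be as in the definition, with $K_i=0$ if $A_i$ is Gorenstein. If some $K_i$ is cyclic, take the cyclic ideal $K=K_i\times\prod_{j\ne i}A_j$. Otherwise take the cocyclic ideal $K=\prod K_i$.
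\end{remark}

\begin{corollary}\label{Cseven}
Every broken Gorenstein quotient of $k[x,y,z]$ is smoothable and satisfies conditions {\rm(b)} and {\rm(c)} of the introduction. Conditions {\rm(a)}, {\rm(b)}, and {\rm(c)} are equivalent for all smoothable points of $\Hilb^d(\mathbb A^3)$ if and only if $d\le7$.
\end{corollary}

\begin{proof}
By Remark~\ref{Rlocal} and Theorem~\ref{Tlicci}, (a) implies (c). By Remark~\ref{Rsmooth}, (c) implies smoothability and (b). Theorem~\ref{Tcounter} shows that the conditions are not equivalent if $d\ge8$.

Let $d\le7$, and let $I_1,\ldots,I_t$ define the local factors of a smoothable smooth point. Then $\sum e(I_j)=0$. If $e(I_j)\le0$, then $I_j$ is licci by Theorems~\ref{Tseven} and \ref{Tlicci}, so $e(I_j)=0$. Thus no summand is negative, and all of them vanish. Theorem~\ref{Tseven} and Remark~\ref{Rlocal} now give (a).
\end{proof}

\end{document}
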